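# Broadcasting in the HYBRID Distributed Model: Universal Optimality up to a Constant Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-dissemination problem, $k$ tokens placed arbitrarily in an $n$-node network must reach every node. Chang, Hecht and Leitersdorf showed that in the Hybrid model this takes $\tilde\Theta(T_k)$ rounds on every graph, where $T_k$ measures the growth of balls. We remove all the hidden polylogarithmic factors.

Let $\gamma\ge\log n$ be the number of global messages a node may exchange per round. For every graph and every placement of the tokens, the optimal number of rounds is $\Theta(T_{k/\gamma}+L)$, where $L=O(\log n/\log\gamma)$ is a new parameter that depends on the degrees around each node. One randomized algorithm attains this bound without knowing the graph.

Deterministically, we attain $O(T_{k/\gamma}+\log n/\log\gamma)$ rounds in Hybrid and $O(T_{k/\gamma}+\log n)$ rounds in Hybrid$_0$, where identifiers must first be learned. The additive $\log n$ in Hybrid$_0$ is necessary. To reach it, we give a deterministic $O(\log n)$-round construction of a balanced overlay tree, improving on $O(\log^2 n)$.

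## 1 Introduction

We study how long it takes to make $k$ messages known to all nodes of a hybrid network. We determine the answer up to an absolute constant factor, for every network and every initial placement of the messages.

**Hybrid Networks.** In the Hybrid model of Augustine et al. [AHK+20], neighbors in a graph $G$ exchange messages of any size. Each node can also exchange a few short messages per round with arbitrary nodes. The local mode is thus limited by distance, and the global mode by congestion.

**Broadcasting in Hybrid.** Dissemination is a basic subroutine of shortest-path algorithms in this model. The first algorithms for it [AHK+20, AG21] aimed at the worst-case bound $\tilde O(\sqrt k)$. Chang, Hecht and Leitersdorf [CHL23] introduced a graph parameter $T_k$, and proved a deterministic upper bound $\tilde O(T_k)$ and a lower bound $\tilde\Omega(T_k)$ on every graph. To our knowledge these remain the best bounds; see also the merged version with Schneider [CHLS24].

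**Universal Optimality.** An algorithm is universally optimal if on each graph it competes with the best algorithm tailored to that graph [GKP98, HWZ21]. A polylogarithmic loss is customarily allowed. In [CHL23] the running time is of order at least $T_k\log^2 n$, while the lower bound is of order $T_k/\log n$. We show that in Hybrid, advance knowledge of the graph is worth only a constant factor.

**Roadmap.** Section 2 fixes the model. Section 3 proves the lower and upper bounds. Section 4 gives applications, and Section 5 evaluates the bounds on some graph families. Appendix A constructs the overlay used in Hybrid$_0$.

### 1.1 Our Contributions

Each node may send and receive $\gamma$ global messages of $O(\log n)$ bits per round, where $\log n\le\gamma\le n$. The standard model has $\gamma=\lceil\log n\rceil$. We write $B_t(v)$ for the ball of radius $t$ around $v$, and $D$ for the diameter.

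#### 1.1.1 Universally Optimal Broadcasting

**Definition 1 ($k$-dissemination).** There are $k\ge1$ distinct tokens of $\Theta(\log n)$ bits, each initially held by one node. Every node must output the set of all tokens.

**Definition 2 (Broadcast Quality [CHL23]).** For real $x>0$, let $T_x$ be the minimum of $D$ and the least integer $t\ge1$ such that $|B_t(v)|\ge x/t$ for all $v$.

The quantity $T_{k/\gamma}\le T_k$ accounts for bandwidth. It does not account for the time needed to spread a single token, so a second parameter is required.

**Definition 3 (Broadcast Latency).** Let $\delta(v)=\max_{u\in B_1(v)}|B_1(u)|$, and sort these values as $\delta_1\ge\dots\ge\delta_n$. For real $z\in(0,n]$, put
$$\Delta(z)=\delta_{\lceil z\rceil},\qquad \varphi(z)=\frac{z}{\gamma\,\Delta(z)}.$$
The *broadcast latency* $L$ is the least $i$ such that the iterate $\varphi^i(n)$ is at most $1$.

Roughly, $\varphi(z)$ is the number of informed nodes needed to inform $z$ nodes in a constant number of rounds. Always $1\le L\le\lceil\log n/\log\gamma\rceil$.

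Let $\mathrm{OPT}$ be the round complexity of the best Hybrid algorithm that knows the graph and the placement of the tokens.

**Lower Bound.**

**Theorem 1.1.** *For every graph and every placement of $k$ tokens, $\mathrm{OPT}=\Omega(T_{k/\gamma}+L)$.*

The first term refines the ball argument of [CHL23] by counting transcripts. For the second, we follow the set of nodes on which two executions differ.

**Upper Bound.**

**Theorem 1.2.** *There is a randomized Hybrid algorithm that, knowing neither the graph nor $k$ nor the placement, solves $k$-dissemination w.h.p. in $O(T_{k/\gamma}+L)$ rounds. Hence $\mathrm{OPT}=\Theta(T_{k/\gamma}+L)$, and the algorithm takes $O(\mathrm{OPT})$ rounds on every instance.*

**Theorem 1.3.** *The $k$-dissemination problem can be solved deterministically in $O(T_{k/\gamma}+\log n/\log\gamma)$ rounds in Hybrid, and in $O(T_{k/\gamma}+\log n)$ rounds in Hybrid$_0$.*

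The algorithm of [CHL23] loses one logarithm in the diameter of its clusters, and another by passing all tokens through each level of a tree of clusters. We move the tokens without clusters. We express dissemination as a vector sum and encode the sum with a Reed–Solomon code. Each node gets access to $O(\gamma)$ coded packets, chosen so that every large enough set of nodes can decode. The same access pattern, used in reverse, lets each node write its input through its own ball.

What remains is pipelined addition on one tree, whose depth enters the running time additively. A fixed tree has depth $O(\log n/\log\gamma)$. For depth $O(L)$, neighborhoods of high-degree nodes take over parts of a binary tree and skip many of its levels at once.

#### 1.1.2 Unknown Identifiers

In Hybrid$_0$, Theorem 1.3 gives $O(\mathrm{OPT}+\log n)$ rounds. No algorithm has a guarantee of this form with a smaller additive term.

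**Theorem 1.4.** *In Hybrid$_0$, $k$-dissemination takes $\Omega(\log D)$ rounds on every graph, even with randomization. There are instances with $\mathrm{OPT}=O(1)$ and $D=\Omega(n)$.*

The upper bound in Hybrid$_0$ rests on the following result.

**Theorem 1.5.** *In Hybrid$_0$, the nodes can be arranged deterministically in $O(\log n)$ rounds into a doubly linked list, and into a binary tree of depth $O(\log n)$. If $G$ has bounded degree, global messages alone suffice.*

**What remains open.** Our deterministic Hybrid algorithm takes $O(\mathrm{OPT})$ rounds whenever $\mathrm{OPT}=\Omega(\log n/\log\gamma)$. This includes all instances on graphs of polylogarithmic maximum degree. Below that threshold we prove constant-factor optimality only with randomization. We also do not determine the optimum among algorithms confined to Hybrid$_0$ when both $T_{k/\gamma}$ and $\log D$ are $o(\log n)$.

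### 1.2 Further Related Work

**Hybrid.** Schneider [Sch23] studied a version of $T_k$ that depends on the global capacity, under the name neighborhood quality. Seeding tokens globally and then collecting them locally goes back to [AHK+20]. The $\Omega(\log n/\log\log n)$ bound for broadcasting without local edges is from [AGG+19].

**Universal Optimality.** In CONGEST, Emdin, Guerraoui and Paramonov [EGP26] recently gave a randomized broadcast algorithm within a factor $O(\log^3 n)$ of optimal.

**Overlays.** The deterministic construction of Gmyr et al. [GHSS17] takes $O(\log^2 n)$ rounds. Randomized $O(\log n)$-round constructions are due to Götte et al. [GHSW21] and, for arbitrary degrees at the standard capacity, to Hiraoka, Kitamura and Izumi [HKI26]. Our construction uses the group-and-merge scheme of Angluin et al. [AAC+05]. It borrows growth by short walks from parallel connectivity algorithms [KNP99, HZ96], and reversible exploration sequences from Koucký [Kou02].

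**Coding.** Spreading code symbols over an expanding graph is the idea of Alon, Edmonds and Luby [AEL95]. Recovering a set from symmetric functions is standard in set reconciliation [MTZ03]. Network coding was applied to token dissemination in dynamic networks by Haeupler and Karger [HK11].

## 2 Preliminaries

The graph $G=(V,E)$ is connected, and nodes know $n$ and the integer $\gamma$. Logarithms are binary, and $B_1(S)=\bigcup_{v\in S}B_1(v)$. We assume $n$ exceeds a suitable constant, since otherwise flooding takes $O(1)$ rounds. "W.h.p." means with probability $1-n^{-\omega(1)}$. A *word* has $O(\log n)$ bits.

For a sum $X$ of independent indicators with $\mathbb E X\le\mu$, we use the standard bounds $\Pr[X\ge2\mu]\le e^{-\mu/3}$, $\Pr[X\ge R]\le2^{-R}$ for $R\ge6\mu$, and $\Pr[X=0]\le e^{-\mathbb EX}$.

**Model Definitions.** Rounds are synchronous. Local computation and communication along edges of $G$ are unrestricted. In a round, each node sends at most $\gamma$ global messages and is the target of at most $\gamma$. Each has at most $c_0\log n$ bits for a constant $c_0$, and several may have the same endpoints. An execution that violates these limits counts as a failure.

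In Hybrid the identifiers are $1,\dots,n$. In Hybrid$_0$ they are arbitrary words, and a node may address only identifiers it knows. It initially knows its own and those of its neighbors, and it learns others only from nodes that know them.

**Problem Definitions.** Tokens have $w=\Theta(\log n)$ bits, with $w\ge\lceil\log k\rceil+\lceil\log n\rceil$. Thus the $i$-th token can be any pair $(i,x_i)$ with $x_i\in[n]$. We fix a prime $p=n^{O(1)}$ with $p>2^{w+1}$, and write $\mathbb F=\mathbb F_p$. Note that $p>\max\{2k,n\}$.

**Universal Optimality.** Fix $G$, its identifiers, and the holder of each token. Then $\mathrm{OPT}$ is the least $r$ for which some Hybrid algorithm, for all token contents, succeeds within $r$ rounds with probability at least $2/3$. This algorithm may depend on everything we fixed, and may use shared randomness and any form of coding.

**Communication Primitives.** Our algorithms number the nodes by *ranks* $1,\dots,n$. In Hybrid the rank is the identifier.

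A *pattern* is a multiset of sender–receiver pairs of ranks, known to all nodes, in which every rank occurs $O(\gamma)$ times. By König's edge-coloring theorem it splits into $O(\gamma)$ bipartite matchings. So $t$ words can be sent over all its pairs, in either direction, in $O(t)$ rounds. In Hybrid$_0$ this requires that partners know each other's identifiers.

**Definition 4 (Backbone).** A *backbone of depth $\Lambda$* is a rooted tree of depth at most $\Lambda$ with the following properties.

- Each vertex represents an interval of ranks, which its children partition. The root represents all ranks.
- Leaf $i$ is simulated by the node of rank $i$. Dummy leaves beyond $n$ are allowed and contribute zero to all sums.
- Each inner vertex is simulated by a node that knows the intervals of its children.
- A word can be exchanged over all tree edges simultaneously in $O(1)$ rounds, and all nodes know $\Lambda$.

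**Lemma 2.1 (Block Sums).** *Suppose we have a backbone of depth $\Lambda$ and a globally known partition of the ranks into intervals, called blocks. If each node holds a vector in $\mathbb F^t$, then in $O(\Lambda+t)$ rounds each node can learn the sum over its block. The $j$-th coordinate is needed only at time $\Theta(j)$, and its result is available $O(\Lambda)$ rounds later.*

*Proof.* Consider one coordinate. Going up, each vertex reports the sums over the intersections of its interval with the first and the last block it meets. Going down, each vertex tells each child the totals of that child's first and last block.

The vertex knows these totals. If such a block lies within the vertex's own interval, its total is a sum of reports from the children. Otherwise it is the vertex's own first or last block, and its total came from the parent. Each edge carries $O(1)$ words per coordinate, so the coordinates can be pipelined. ∎

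If only one node of a block has a nonzero input, the lemma broadcasts that input to the block.

## 3 Universally Optimal Broadcast

Throughout, let $t^*$ be the least integer $t\ge 1$ with $|B_t(v)|\ge k/(\gamma t)$ for all $v$. Let $T=T_{k/\gamma}=\min\{D,t^*\}$.

### 3.1 Basic Properties of $L$

The function $\Delta$ is nonincreasing and at least $2$. So $\varphi$ is nondecreasing, and
$$\frac{\log n}{\log(\gamma\delta_1)}\le L\le\left\lceil\frac{\log n}{\log\gamma}\right\rceil. \tag{1}$$

**Lemma 3.1.** *If $S\subseteq V$, $z\in(0,n]$ and $|B_1(S)|+2\gamma|S|\ge z$, then $|S|\ge\varphi^2(z)$.*

*Proof.* Let $g=\Delta(z/2)$. Fewer than $z/2$ nodes $v$ have $\delta(v)>g$, and $B_1(u)$ consists of such nodes whenever $|B_1(u)|>g$. Therefore $z\le z/2+g|S|+2\gamma|S|$, which gives
$$|S|\ge \frac{z}{2g+4\gamma}\ge\frac{z}{3\gamma g}.$$
Since $\varphi(z)\le z/\gamma\le z/2$, we have $\Delta(\varphi(z))\ge g$. Hence $\varphi^2(z)\le z/(\gamma^2g)\le z/(3\gamma g)$. ∎

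### 3.2 Lower Bound

*Proof of Theorem 1.1.* Consider an algorithm that succeeds within $r$ rounds with probability at least $2/3$. The *state* of a node consists of its input and everything it has received.

**Latency.** Take two inputs that differ in one token. For some fixing of the random bits, both executions succeed. Let $S_i$ be the set of nodes whose states differ after round $i$. Then $|S_0|=1$, and $S_r=V$ because all outputs differ.

A node of $S_{i+1}$ either lies in $B_1(S_i)$ or is addressed by a node of $S_i$ in one of the two executions. Thus $|S_{i+1}|\le|B_1(S_i)|+2\gamma|S_i|$. Applying Lemma 3.1 backwards from $S_r$ gives $1=|S_0|\ge\varphi^{2r}(n)$, so $r\ge L/2$.

**Bandwidth.** Since $r\ge1$, we may assume $T$ exceeds a constant. Let $t=T-1$ and $\rho=\lfloor t/4\rfloor$. As $t<t^*$, some node $v$ has $|B_t(v)|<k/(\gamma t)$. As $t<D$, some node $u$ is at distance more than $t/2\ge2\rho$ from $v$. If $r>\rho$ we are done, so assume $r\le\rho$.

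Split the tokens into those placed inside $B_\rho(v)$ and those placed outside, and let $X$ be the larger part. Let the tokens of $X$ range over all pairs $(i,x_i)$, and fix the other tokens. This gives at least $n^{k/2}$ inputs. Fix the random bits so that at least two thirds of these inputs lead to success.

The *transcript* lists all global messages sent or received by nodes of $B_t(v)$, with their rounds and endpoints. Each such node has $2\gamma$ message slots per round, and each slot has at most $n^{c_0+2}$ possible values. So successful executions have at most $n^{c_1rk/t}$ transcripts, where $c_1=2(c_0+2)$.

We claim that the transcript determines the output of some fixed node.

- Suppose $X$ is outside $B_\rho(v)$. By induction on $i$, the transcript determines the states in $B_{\rho-i}(v)$ after round $i$. So it determines the output of $v$.
- Suppose $X$ is inside. By induction on $i$, it determines the states outside $B_{\rho+i}(v)$ after round $i$. Indeed, the neighbors of such a node lie outside $B_{\rho+i-1}(v)$. Each global message of round $i$ either comes from outside that ball or appears in the transcript. So it determines the output of $u$.

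Distinct successful inputs therefore have distinct transcripts, and $\frac23n^{k/2}\le n^{c_1rk/t}$. Hence $r\ge t/(4c_1)$. ∎

*Proof of Theorem 1.4.* The first part is the usual distance-doubling argument [AAC+05]. By induction, after $i$ rounds a node knows only identifiers of nodes within distance $2^i$. So a message in round $i+1$ spans distance at most $2^i$. After $r$ rounds, a node's state depends only on inputs at distance less than $2^r$. Some node is at distance at least $D/2$ from the holder of the first token, so $2^r>D/2$.

For the second part, attach a path of $\lfloor n/2\rfloor$ nodes to a clique on the remaining nodes, and let $k=1$. Then $T=1$ and $D=\Omega(n)$. Also $\varphi(n)\le n/2$ and $\Delta(n/2)\ge n/2$, so $L\le2$. Theorem 1.2 gives $\mathrm{OPT}=O(1)$. ∎

### 3.3 Upper Bound

We first solve dissemination given a backbone, and then build backbones. We work in Hybrid until the proof of Theorem 1.3.

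#### 3.3.1 Dissemination over a Backbone

Suppose $k$ and $t=t^*$ are known to all nodes. Put
$$\kappa=\lceil k/t\rceil,\qquad N=2\kappa,\qquad K=\lceil k/(\gamma t)\rceil.$$
Every ball of radius $t$ has at least $K$ nodes. Also $N\le2\gamma K\le2\gamma n$ and $N<p$.

Each index $j\in[N]$ gets a set $I_j$ of *holders*.

- If $N\le n$, the sets $I_j$ partition the ranks into blocks of size $\lfloor n/N\rfloor$ or $\lceil n/N\rceil$.
- If $N>n$, then $I_j$ consists of the single rank congruent to $j$ modulo $n$.

In both cases, each rank $u$ holds at most $2\gamma$ indices, and
$$\sum_{j:\,u\in I_j}\frac1{N|I_j|}\le\frac2n. \tag{2}$$

**Lemma 3.2 (Access Pattern).** *Each rank can be assigned $5\gamma$ access pairs $(j,u)$ with $u\in I_j$, so that*

*(a) each $u$ occurs as the holder in at most $60\gamma$ pairs, and*

*(b) the pairs of any $K$ ranks contain at least $\kappa$ distinct indices.*

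*Proof.* Choose each pair independently, taking $j$ uniformly from $[N]$ and then $u$ uniformly from $I_j$. By (2), a given $u$ occurs at most $10\gamma$ times in expectation. So (a) fails with probability at most $n2^{-60\gamma}<1/4$.

If (b) fails, all $5\gamma K$ indices of some $K$ ranks lie in some set of $\kappa=N/2$ indices. Since $n\le2^\gamma$, this has probability at most
$$n^K\,2^N\,2^{-5\gamma K}\le2^{-2\gamma K}\le1/4.\qquad∎$$

The assignment does not depend on $G$. All nodes find the same one by exhaustive search. By (a), linking each rank to the holders in its pairs is a pattern.

**Lemma 3.3 (Vector Sums).** *Given a backbone of depth $\Lambda$, suppose each node holds a vector in $\mathbb F^k$. Then all nodes can learn the sum deterministically in $O(t+\Lambda)$ rounds.*

*Proof.* Pad the vector of node $s$ with zeros to a $\kappa\times t$ matrix $X_s$. We want $X=\sum_sX_s$. Let $g_j=(1,j,\dots,j^{\kappa-1})^{\mathsf T}$ for $j\in[N]$. Any $\kappa$ of these vectors form a basis of $\mathbb F^\kappa$. A *packet* is a row vector in $\mathbb F^t$.

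**Writing.** Node $s$ learns $B_t(s)$. By Lemma 3.2(b), it can choose $\kappa$ access pairs of nodes in this ball, with distinct indices forming a set $J_s$. It solves
$$X_s=\sum_{j\in J_s}g_j\,y_{s,j}$$
for packets $y_{s,j}$, and sets $y_{s,j}=0$ for $j\notin J_s$. Over local edges, it sends each $y_{s,j}$ with $j\in J_s$ to the owner of the chosen pair.

For each of its pairs $(j,u)$, a node adds up the packets it received for that pair and sends the result to $u$. Each holder adds up what it receives for each index. If $N\le n$, we then apply Lemma 2.1. Now the holders of $j$ know $Y_j=\sum_sy_{s,j}$, and
$$\sum_{j\in[N]}g_jY_j=X.$$

**Re-encoding.** The node of rank $1$, called the root, appoints $K$ *helpers* in its ball of radius $t$ and numbers them $1,\dots,K$. Helper $i$ is linked to the first holder of every index $j\equiv i\pmod K$. Each helper and each holder has at most $2\gamma$ links. We schedule the links as a pattern in which helper $i$ plays the role of rank $i$.

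The helpers introduce themselves over these links, fetch the packets $Y_j$, and pass them locally to the root. The root computes $X$ and the packets $Z_j=g_j^{\mathsf T}X$. Each $Z_j$ returns along the same route to the first holder of $j$. If $N\le n$, Lemma 2.1 broadcasts it to all of $I_j$.

**Reading.** For each access pair $(j,u)$, the holder $u$ sends $Z_j$ to the owner of the pair. The nodes then flood these packets for $t$ rounds. By Lemma 3.2(b), every node obtains $Z_j$ for $\kappa$ distinct indices, and these determine $X$.

We used a constant number of local steps of radius $t$, patterns carrying $t$ words, and block sums. Each takes $O(t+\Lambda)$ rounds. ∎

**Lemma 3.4.** *If a backbone of depth $\Lambda$ can be built in $R$ rounds, then $k$-dissemination takes $O(T+\Lambda+R)$ rounds, with no further randomness.*

*Proof.* One global sum gives $k$. To find $t^*$, the nodes explore their balls one hop at a time. At step $j$, each node $v$ enters into a new global sum the bit indicating whether $|B_j(v)|<k/(\gamma j)$. The first $j$ with sum zero is $t^*$. By the pipelining in Lemma 2.1, all nodes know it after $O(t^*+\Lambda)$ rounds.

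View the tokens as elements of $\mathbb F$. Each node adds up the vectors $(a,a^2,\dots,a^k)$ over its tokens $a$, and we apply Lemma 3.3. All nodes learn the first $k$ power sums of the tokens. Since $p>k$, Newton's identities give the polynomial $\prod_a(x-a)$, and hence the tokens.

This takes $O(t^*+\Lambda+R)$ rounds. In parallel, from the first round, all nodes flood their tokens and adjacency lists over local edges. After $O(D)$ rounds every node has heard from all $n$ nodes, knows $G$, and can stop at a common time. Whichever procedure ends first gives the bound, as $T=\min\{D,t^*\}$. ∎

#### 3.3.2 Building a Backbone

Let $h=\lceil\log n\rceil\le\gamma$, and consider the complete binary tree with $2^h<2n$ leaves. Leaves have level $0$. Fix a *host* node for each vertex, so that leaf $i\le n$ is hosted by rank $i$ and no node hosts more than four vertices. Let $\beta=\lfloor\frac12\log\gamma\rfloor$, so that $\gamma^{1/3}\le2^\beta\le\sqrt\gamma$.

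**Lemma 3.5.** *A backbone of depth $O(\log n/\log\gamma)$ is available without communication.*

*Proof.* Keep only the levels $0,\beta,2\beta,\dots$ and $h$. Each node is then responsible for at most $4(\sqrt\gamma+1)\le\gamma$ tree edges. ∎

To obtain depth $O(L)$, we pool the capacity around high-degree nodes. Here, polynomial losses in $\gamma$ will cost only a constant factor in the depth.

**Lemma 3.6.** *In $O(1)$ rounds, $V$ can be partitioned into clusters, each with a center within distance $2$ of all its members. W.h.p., for every $z\in(0,n]$, at least $z/2$ nodes lie in clusters of size at least $\Delta(z)/\gamma^2$.*

*Proof.* Each node draws a uniform priority in $[0,1]$. Node $v$ picks $u(v)\in B_1(v)$ with $|B_1(u(v))|=\delta(v)$. Its center is the node of least priority in $B_1(u(v))$. Nodes with the same center form a cluster.

Let $q=\gamma^2/4$. W.h.p., every set $B_1(u)$ contains a node of priority at most $q/|B_1(u)|$.

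Fix $g=\Delta(z)$, which takes at most $n$ values, and let $U=\{v:\delta(v)\ge g\}$. For $v\in U$ we have $B_1(u(v))\subseteq U$. So $|U|\ge\max\{g,z\}$, and the center of $v$ is a node of $U$ with priority at most $q/g$. Since $q|U|/g\ge q$, w.h.p. there are at most $2q|U|/g$ such nodes.

Consequently, clusters of size less than $g/(4q)=g/\gamma^2$ contain at most $|U|/2$ nodes of $U$. ∎

**Lemma 3.7.** *W.h.p., a backbone of depth $O(L)$ can be built in $O(L)$ rounds, without knowledge of $L$.*

*Proof.* Form the clusters of Lemma 3.6, and condition on its conclusion. Each node, independently with probability $\gamma^{-3}$, sends a *ticket* to a uniformly random leaf of the binary tree. The ticket carries the identifier of its owner and the size of the owner's cluster. A node receives at most $4\gamma^{-3}$ tickets in expectation. So it receives $\gamma$ or more with probability at most $(4\gamma^{-3})^\gamma=n^{-\omega(1)}$.

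The *value* of a tree vertex is the ticket with the largest cluster size among those sent to leaves below it, if there is one. Ties are broken by identifier. A vertex is *done* once its host knows its value. Initially the leaves are done.

**Jobs.** For a vertex $a$ and $1\le x\le\mathrm{level}(a)$, the *job* $(a,x)$ has as *inputs* the $2^x$ descendants $x$ levels below $a$. The leftmost one is its *first input*.

The algorithm proceeds in phases. In each phase, a running job polls the hosts of its inputs. If all inputs are done, it reports their best value to the host of $a$, and $a$ becomes done. Jobs are started in two ways.

- A *short* job, with $x\le\beta$, is run from the beginning by the host of $a$.
- When a vertex $c$ becomes done, its host notifies the owner of its value in the next phase. The owner informs the center of its cluster $C$. The center starts every job $(a,x)$ that has first input $c$ and satisfies $x>\beta$ and $2^x\le|C|/\gamma^5$. For each such *long* job it reserves $2^x+1$ unused members of $C$: one to poll each input, and one to report. It communicates with them over local edges.

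Each job is started at most once.

**The clusters have enough members.** Fix a cluster $C$, a level $\ell$, and $x\le h-\ell$ with $2^x\le|C|/\gamma^5$. The level-$\ell$ vertices that are first inputs of jobs $(\cdot,x)$ cover a $2^{-x}$ fraction of the leaves. The number of tickets of $C$ sent below them has mean $|C|/(\gamma^32^x)\ge\gamma^2$. W.h.p. it is at most twice its mean, for all $C,\ell,x$.

Different jobs of $C$ with these parameters are triggered by different such tickets. Together they use at most
$$\frac{2|C|}{\gamma^32^x}\cdot 2^{x+1}=\frac{4|C|}{\gamma^3}$$
members. There are at most $\gamma^2$ pairs $(\ell,x)$, so $C$ never runs out of members.

**A phase takes $O(1)$ rounds.** A vertex receives at most one poll and at most one report for each $x$. A ticket owner receives at most one notification for each level. We send the three kinds of messages separately, and spread each kind over eight rounds according to $x$, or the level, modulo $8$. A node then receives at most $4\lceil(h+1)/8\rceil\le\gamma$ messages per round.

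A node sends $O(\sqrt\gamma)$ messages as a host, and at most one as a cluster member. Answers to polls use the same schedule in reverse.

**The root is done after $O(L)$ phases.** Let $z_i=\varphi^i(n)$. Consider $i<L$ and a vertex $c$ whose level $\ell$ satisfies $2^\ell\ge\gamma^6n/z_i$. The expected number of tickets below $c$ from clusters of size at least $\Delta(z_i)/\gamma^2$ is at least
$$\frac{z_i}2\cdot\gamma^{-3}\cdot\frac{2^\ell}{2n}\ge\frac{\gamma^3}4.$$
So w.h.p., for all such $i$ and $c$, the value of $c$ comes from a cluster of at least that size.

We claim that for each $i\le L$, after $O(i+1)$ phases all vertices of some level $\ell$ are done, where
$$2^\ell\ge\min\{2^h,\ \gamma^6n/z_i\}.$$
A phase of short jobs advances $\beta$ levels, so $18$ phases give the case $i=0$.

Assume the claim for $i<L$, with $\ell<h$. By the next phase, every job $(a,x)$ with inputs at level $\ell$ and $2^x\le\Delta(z_i)/\gamma^7$ has been started. Take the largest such $x\le h-\ell$, or $x=0$ if there is none. After $O(1)$ phases, level $\ell'=\ell+x$ is done, and
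$$2^{\ell'}\ge\min\{2^h,\ 2^\ell\Delta(z_i)/(2\gamma^7)\}.$$
Another $27$ phases of short jobs either reach the root or gain a factor $\gamma^9\ge2\gamma^8$. The total gain is then at least $\gamma\Delta(z_i)=z_i/z_{i+1}$, which proves the claim. For $i=L$ we have $z_L\le1$, so the root is done.

**Extracting the backbone.** For each inner vertex, select the job that first made it done, breaking ties arbitrarily. Starting from the root, let the children of a vertex be the inputs of its selected job. Let the host or center running that job simulate the vertex.

Children become done in earlier phases than their parent. So the depth is at most the number $\Lambda=O(L)$ of phases used. A word between $a$ and its child $c$ travels along the polling route from $a$'s job to the host of $c$. Unless $c$ is a leaf, it continues along the reporting route of $c$'s job. These routes are parts of the phase schedule, so they take $O(1)$ rounds in either direction.

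Finally, the root announces $\Lambda$ down this tree, in rounds interleaved with the phases. Every node is a leaf, so all nodes learn $\Lambda$ and end the construction at a common time $O(\Lambda)$. ∎

*Proof of Theorem 1.2.* Combine Lemmas 3.4 and 3.7, and compare with Theorem 1.1. ∎

*Proof of Theorem 1.3.* In Hybrid, combine Lemmas 3.4 and 3.5.

In Hybrid$_0$, Theorem 1.5 gives a list of all nodes, and hence ranks. By Lemma A.2(b), the partners in any pattern can then be introduced to each other in $O(\log n)$ rounds. We do this for the backbone of Lemma 3.5, and compute $k$ and $t^*$ as in Lemma 3.4.

The root now floods its ball of radius $t^*$. By Lemma A.2(c), we reorder the list so that the root comes first, followed by the rest of this ball. Helper $i$ can then be the node of rank $i$. For the new ranks, the backbone, the access pairs and the helper links are all patterns. We introduce their partners and finish as in Lemma 3.4. The extra cost is $O(t^*+\log n)$ rounds, and the parallel flooding again replaces $t^*$ by $T$. ∎

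### 3.4 Universally Optimal Aggregation

**Corollary 3.8.** *Let each node hold $k\le n^{O(1)}$ integers in $[0,n^c]$, for a constant $c\ge1$. Making all $k$ coordinate sums known to every node has complexity $\Theta(T_{k/\gamma}+L)$ on every graph. The upper bounds of Theorems 1.2 and 1.3 hold for this problem.*

*Proof.* Take $p$ larger than $2k$ and all possible sums, and apply Lemma 3.3 directly to the inputs. If only one node has a nonzero input, the problem contains the instances used for Theorem 1.1. ∎

## 4 Applications

Disseminating one token per node simulates a round of the Broadcast Congested Clique. Disseminating one token per edge teaches every node the graph. This gives the following sharper forms of two corollaries in [CHL23].

**Corollary 4.1.** *Simulating one round of the Broadcast Congested Clique has complexity $\Theta(T_{n/\gamma}+L)$ on every graph.*

**Corollary 4.2.** *On graphs with $O(n\log n)$ edges and polynomially bounded integer weights, exact all-pairs shortest paths can be computed deterministically in $O(T_n+\log n)$ rounds in Hybrid$_0$.*

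*Proof.* Here $k/\gamma=O(n)$, and Definition 2 gives $T_{cx}\le cT_x$ for every integer $c\ge1$. ∎

## 5 Estimation on Different Graph Families

**Paths and grids.** In a square grid of constant dimension $d\ge1$, balls of radius $1\le t\le D$ have $\Theta(t^d)$ nodes. By (1), $L=\Theta(\log n/\log\gamma)$. Hence
$$\mathrm{OPT}=\Theta\!\left(\min\{n^{1/d},(k/\gamma)^{1/(d+1)}\}+\frac{\log n}{\log\gamma}\right),$$
and our deterministic Hybrid algorithm attains this bound.

**Regular graphs.** If all degrees equal $g$, then $L=\lceil\log n/\log(\gamma(g+1))\rceil$. In particular, $L=O(1)$ when $g=n^{\Omega(1)}$.

**General graphs.** Balls of radius $t\le D$ have more than $t$ nodes, so $T_{k/\gamma}\le\lceil\sqrt{k/\gamma}\rceil$. In the standard Hybrid model, dissemination therefore takes
$$O\!\left(\sqrt{k/\log n}+\log n/\log\log n\right)$$
rounds deterministically. Paths show that this is tight for $k\le n^2\log n$.

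## A Deterministic Virtual Tree Construction

We prove Theorem 1.5. The plan is to grow groups of size $s$ into groups of size $s^{1+\Omega(1)}$ in about $\log s$ rounds, so that the costs form a geometric series.

### A.1 Tools

The first lemma combines girth-based sparsification, the peeling of [BE10], and the rewiring of [GHSW21].

**Lemma A.1.** *In $O(\log n)$ rounds, the nodes can construct a connected graph $H$ on $V$ of maximum degree $17$, in which neighbors know each other's identifiers.*

*Proof.* Order the edges by the identifiers of their endpoints. Delete every edge that is largest on some cycle of length at most $2\lceil\log n\rceil+1$. This needs $O(\log n)$ local rounds and preserves the minimum spanning tree.

A graph on at most $n$ nodes with minimum degree $3$ contains such a short cycle. So every subgraph of what remains has a node of degree at most $2$, and hence has average degree at most $4$.

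Repeatedly remove all nodes of current degree at most $8$. This halves the number of nodes each time. Orient each edge away from the endpoint removed first, breaking ties by identifier. Out-degrees are then at most $8$. Finally, each node $u$ with in-neighbors $v_1,\dots,v_r$ replaces its incoming edges by the path $u,v_1,\dots,v_r$. Degrees are now at most $2\cdot8+1$. ∎

**Lemma A.2.** *Consider doubly linked lists of length at most $M\le n^{O(1)}$, where each node simulates $O(1)$ list elements. In $O(\log M)$ rounds, every list can do each of the following.*

*(a) Compute ranks, its length, its two ends, and prefix and suffix products of words under an associative operation. Each element also learns the elements at distance $2^j$, for all $j$.*

*(b) Introduce each element to its partners under $O(\gamma)$ partial permutations of the ranks, if all its elements know these permutations.*

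*(c) Sort $O(1)$ words per element.*

*(d) Given $O(1)$ requests per element, all for distinct ranks, introduce each requester to the element of the requested rank.*

*Proof.* Part (a) is pointer jumping, with $O(1)$ messages per element per round.

For (b), let the list have length $m$, and let $2^e$ be the least power of two with $2^e\ge m$. Position $i\in\{0,\dots,2^e-1\}$ of a hypercube is simulated by element $i\bmod m$, counting from zero. Close the list into a cycle. Pointer jumping then gives each position the identifiers of its hypercube neighbors.

By Beneš's theorem [Ben65], any permutation of the positions can be realized in $O(e)$ steps. In each step, every position keeps its item or swaps it with one hypercube neighbor. We route identifiers in this way along each permutation and its inverse. One permutation costs a node $O(1)$ messages per step. So a sufficiently small constant times $\gamma$ permutations fit into a round, and each step takes $O(1)$ rounds.

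For (c), use a sorting network of depth $O(\log m)$ [AKS83], with $O(1)$ wires per element. Its comparators form $O(\log m)=O(\gamma)$ matchings of ranks. Introduce their endpoints by (b), and run the network.

For (d), sort the requests together with one marker (rank, identifier) per element. Each request lands next to its marker. ∎

A *port graph of degree $d$* has ports $(X,a)$ for each vertex $X$ and each $a\in\mathbb Z_d$, together with an involution $R$ on the ports. Fixed points of $R$ are loops. Given offsets $c_1,\dots,c_\ell$, step $i$ of a *walk* moves from $(X,a)$ to $(Y,a'+c_i)$, where $(Y,a')=R(X,a)$. Each step is a bijection on the ports.

The next lemma is the counting argument of [AKL+79], applied to the exploration sequences of [Kou02].

**Lemma A.3.** *For every sufficiently large $b$, with $d=2b+1$ and $\ell=b^6-1$, there are offsets with the following property. In every port graph of degree $d$, every walk visits at least $b$ vertices or its whole component.*

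*Proof.* A failing walk stays inside a connected set $U$ of fewer than $b$ vertices, from which some port leaves. Whether a walk stays in $U$ depends only on the starting port and on $R$ restricted to $U$, with the leaving ports marked. There are $2^{O(b^2\log b)}$ such configurations.

Fix one, and choose the offsets uniformly at random. After its first step, the walk is a simple random walk. Merge everything outside $U$ into one vertex. The resulting connected multigraph has at most $b$ vertices and $O(bd)$ edges, so its hitting times are $O(b^2d)=O(b^3)$ [AKL+79].

By Markov's inequality, applied to consecutive segments of length $O(b^3)$, the walk stays in $U$ with probability $2^{-\Omega(b^3)}$. A union bound over the configurations finishes the proof. ∎

All nodes find the same offsets by exhaustive search.

### A.2 Growing the Groups

Let each node simulate $s_0$ virtual nodes, where $s_0$ is a sufficiently large constant power of two. Attach $H$ to the first copy of each node. Until the end of this appendix, "node" means virtual node.

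We maintain a partition of the nodes into doubly linked lists, called *groups*. Initially, the copies of each real node form a group. Contracting the groups in $H$ always gives a connected graph. Outside Lemma A.2(b), every step below uses $o(\log n)$ messages per node per round.

**Lemma A.4.** *Let $s\ge s_0$ be a power of two, and let $b=2^{\lfloor(\log s)/8\rfloor}$. Suppose all groups have size in $[s,s^2]$. In $O(\log s+\log\log n)$ rounds, we can obtain either a single group or groups of size in $[bs,(bs)^2]$.*

*Proof.* Steps 1–4 use Lemma A.2 a constant number of times, on lists of length $s^{O(1)}$. They therefore take $O(\log s)$ rounds.

**Step 1: A graph of small degree on the groups.** Each group is labeled by its first node, and $H$-neighbors exchange labels. Each group sorts its incident $H$-edges by the label at the other end. Using prefix sums, it selects edges to $b$ distinct other groups, or to all adjacent groups if there are fewer. Both endpoints of each selected edge are informed.

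Each component of the graph of selected edges contains more than $b$ groups, or all groups. Indeed, in a component of at most $b$ groups, each group selected edges to all its adjacent groups.

Suppose a group $X$ has incoming selected edges from $Y_1,\dots,Y_r$, in the order of their endpoints in $X$. Replace these edges by the path $X,Y_1,\dots,Y_r$. A suffix computation in $X$ supplies the identifiers needed to link consecutive endpoints.

The resulting multigraph $Q$ has the same components, and its degrees are at most $d=2b+1$. Each node is an endpoint of $O(1)$ of its edges. Each group numbers its edge ends by prefix sums and pads them with loops. This makes $Q$ a port graph of degree $d$.

**Step 2: All walks at once.** Take the offsets of Lemma A.3. A *state* is a triple $(X,a,i)$ with $0\le i<b^6$. It is hosted by the node at position $ab^6+i$ of $X$, counting from zero. Since $db^6\le b^8\le s$, each node hosts at most one state.

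For each edge $\{(X,a),(Y,a')\}$ of $Q$, the hosts of $(X,a,\cdot)$ and of $(Y,a',\cdot)$ form two sublists of length $b^6$. By Lemma A.2(d), their first nodes learn each other's identifiers through the endpoints of the edge. Concatenate the two sublists. As $b^6$ is a power of two, Lemma A.2(a) introduces $(X,a,i)$ to $(Y,a',i)$ for all $i$.

Within $Y$, Lemma A.2(b) introduces $(Y,a',i)$ to $(Y,a'+c_{i+1},i+1)$. Composing the two introductions links each state with $i<b^6-1$ to its successor. For loops, only the second introduction is needed.

Each step of a walk is a bijection on the ports. So the states are partitioned into doubly linked lists of length $b^6$, which are the walks. By Step 1 and Lemma A.3, every walk meets at least $b$ groups, or all groups.

**Step 3: A forest.** Name each walk by the host of its first state. Let $W(X)$ be the walk of smallest name that meets group $X$. Group $X$ marks one of its states on $W(X)$.

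Call a walk $W$ *complete* if $W(X)=W$ for every group $X$ it meets. Each incomplete walk $W$ marks one of its states in a group $Y$ with $W(Y)\ne W$. Then $W(Y)$ has a smaller name than $W$.

Regard the marked states as edges of a bipartite graph on groups and walks, each directed away from the side that marked it. Out-degrees are at most one, and names of walks decrease along directed paths. So this graph is a forest, and each of its trees is rooted at a complete walk. Each tree therefore contains at least $b$ groups, or all groups.

**Step 4: Merging.** Close every group into a directed cycle. Consider a walk with marked states $\sigma_1,\dots,\sigma_r$, in order. The host of $\sigma_i$ takes as its new successor the old successor of the host of $\sigma_{i+1}$, with indices modulo $r$. Lemma A.2(a), applied along the walk, supplies these identifiers. Each node then introduces itself to its new successor.

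Different walks change the successors of different nodes, so we may analyze the walks one at a time. Because the marked states form a forest, the $r$ hosts lie on $r$ different cycles when their walk is processed. The change joins these cycles into one. Thus each tree of the forest becomes one cycle, containing at least $bs$ nodes or all nodes.

**Step 5: Cutting.** Let $j=\log(bs)$. Initially every node is a *separator*. Repeat the following $j$ times on every cycle that has more than one separator: keep only a maximal independent set of the cycle formed by the separators.

Each repetition merges the arcs between separators in twos and threes. In the end, every arc has at most $3^j\le(bs)^2$ nodes. It has at least $2^j=bs$ nodes unless it is an entire cycle. By Step 4, an entire cycle has at least $bs$ nodes or contains all nodes. The arcs are the new groups.

It remains to bound the time. A maximal independent set of a directed cycle can be computed in $O(\log^*n)$ steps of communication between neighbors [CV86]. We perform $y=\lfloor\frac12\log\log n\rfloor$ repetitions at a time. Their outcome at a separator, including its new neighboring separators, depends only on the
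$$O(3^y\log^*n)=o(\log n)$$
nearest separators on each side. A separator learns these by $O(\log\log n)$ doubling steps, each using $o(\log n)$ messages. So Step 5 takes $O((j/y+1)\log\log n)=O(\log s+\log\log n)$ rounds. ∎

*Proof of Theorem 1.5.* Construct $H$ by Lemma A.1. If $G$ has bounded degree, take $H=G$ instead, so that no local communication is needed.

Apply Lemma A.4 repeatedly, starting from $s=s_0$ and replacing $s$ by $bs$ each time. Stop when one group remains, which its members detect from its length. Each application multiplies $\log s$ by at least $17/16$, and $s\le s_0n$ before each application. So there are $O(\log\log n)$ applications, and their total cost is
$$O\big(\log n+(\log\log n)^2\big)=O(\log n).$$

By Lemma A.2(a), each first copy finds the previous and the next first copy in the final list. This gives a list of the real nodes. By Lemma A.2(b), rank $i$ is then introduced to ranks $2i$ and $2i+1$, where these exist, which gives the binary tree. ∎
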